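\documentclass[12pt, oneside]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\uphull}[1]{{#1}^{\uparrow}}
\newcommand{\Uphull}[1]{{#1}^{\Uparrow}}

\title[Richter--Peleg representation through a product embedding]{Existence of Richter--Peleg representation\\through a product embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
We give a short, self-contained proof of the theorem of Gorno and Monteiro (2025) that the binary relations with a Richter--Peleg representation are exactly the strongly acyclic ones whose transitive closure is separable. The main step of the original proof builds a special preorder out of a representation $u$. We replace that preorder by the ordinary componentwise order on $X\times\mathbb{R}$, where the rational level sets of $u(x)+s$ form the required stratification. The resulting argument has no case analysis. Because the product does not depend on $u$, it also shows that separability can always be tested on one fixed embedding. No factor of smaller cardinality than $\mathbb{R}$ has this property.
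\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A numerical index of preference is useful even when the preference is incomplete or intransitive. One cannot then ask that the index determine the preference, but one can ask that it agree with every comparison the preference makes. An index of this kind is called a \textit{Richter--Peleg representation}, after \citet{Richter1966} and \citet{Peleg1970}.

For complete preorders, existence is governed by the countable order-density condition of \citet{Debreu1954}. For general preorders, it is equivalent to the existence of countably many increasing sets that tell apart all strictly ranked pairs \citep{Herden1989,HackBraunGottwald2022}. \citet{GornoMonteiro2025} treat arbitrary binary relations, using a condition modeled on Debreu's in which sets called \textit{strata} take the place of points. Their main theorem says that a relation is representable precisely when none of its cycles has a strict link and its transitive closure embeds in a preorder with a countable separating stratification.\footnote{Numbered references to their paper follow the version of arXiv:2508.08980 that uses the shadow completion.}

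The substantial part of that theorem is the construction of the larger preorder. Some enlargement is needed, as their Theorem~2 shows. They obtain it as a \textit{shadow completion}, which adds auxiliary alternatives at rational utility levels and orders old and new alternatives by four separate rules. Its properties are then verified according to the types of the alternatives involved. We know of no other earlier proof of the theorem.

This paper proves the same theorem with a standard object in place of that construction. Attach an amount of money $s\in\mathbb{R}$ to each alternative $x$, and compare the pairs $(x,s)$ componentwise. If $u$ represents the given relation, the quasi-linear function $u(x)+s$ represents the product. Taking money away moves any pair down to any lower utility level, so the rational level sets separate all strict comparisons.

This approach has two advantages. The first is that little remains to be checked: a product of preorders is a preorder, and it contains each factor as a slice. The second is that the enlargement is defined from the relation alone, before any representation is known. Separability, which quantifies over all embeddings, thus reduces to a property of one explicit preorder (Corollary~\ref{corollary:product}). The product embedding is the new ingredient. The other ingredients come from earlier work and are credited in Section~\ref{sec:relation}, although the proof invokes no earlier result.

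Section~\ref{sec:preliminaries} fixes notation, and Sections~\ref{sec:RP} and~\ref{sec:separability} give the definitions. Section~\ref{sec:main} states the theorem, explains the product embedding, and compares the two proofs. Section~\ref{sec:discussion} concludes. The Appendix contains the proofs.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $\succsim$ is a binary relation on a nonempty set $X$. We write $x\sim y$ when both $x\succsim y$ and $y\succsim x$ hold, and $x\succ y$ when only the first does. The same notation applies to relations carrying a superscript. Countable sets may be finite or empty.

A \textit{chain} from $x$ to $y$ is a sequence $x=x_0\succsim x_1\succsim\dots\succsim x_n=y$ with $n\geq0$. Its $n$ comparisons are its \textit{links}, and it is a \textit{cycle} if $x=y$. The \textit{transitive closure} $\succsim^t$ is defined by letting $x\succsim^t y$ whenever there is a chain from $x$ to $y$. It is a \textit{preorder}, that is, reflexive and transitive.

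Every preorder satisfies
\begin{equation}
\label{eq:composition}
x\succsim y\succ z\ \text{ or }\ x\succ y\succsim z\quad\Longrightarrow\quad x\succ z,
\end{equation}
because $z\succsim x$ would make all three alternatives indifferent. A set is \textit{increasing} if, along with each of its elements $y$, it contains every $x\succsim y$.

\section{Richter--Peleg representation}
\label{sec:RP}

\begin{definition}[Richter--Peleg representation]
A function $u:X\to\mathbb{R}$ is a \textit{Richter--Peleg representation} of $\succsim$, or \textit{represents} $\succsim$ for short, if $u(x)=u(y)$ whenever $x\sim y$ and $u(x)>u(y)$ whenever $x\succ y$.
\end{definition}

Equivalently, $x\succsim y$ implies $u(x)\geq u(y)$, with equality only if $y\succsim x$.

\begin{definition}[Strong acyclicity]
The relation $\succsim$ is \textit{strongly acyclic} if every link of every cycle is an indifference.
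\end{definition}

This is the condition that \citet{Suzumura1976} calls consistency. Every preorder satisfies it.

\section{Separable binary relations}
\label{sec:separability}

The notions in this section are those of \citet{GornoMonteiro2025}.

\subsection{Stratifications}

\begin{definition}[Stratification]
A \textit{stratification} of $\succsim$ is a family $\mathcal{A}$ of pairwise disjoint nonempty subsets of $X$, called \textit{strata}, with the following property for all $A,A'\in\mathcal{A}$: if $x\succ x'$ for some $(x,x')\in A\times A'$, then $y'\succ y$ for no $(y,y')\in A\times A'$.
\end{definition}

The case $A=A'$ says that two elements of one stratum are never strictly ranked. The \textit{weak hull} and the \textit{strict hull} of $A\subseteq X$ are
\[
\uphull{A}:=\bigcup_{z\in A}\{x\in X\mid x\succsim z\},
\qquad
\Uphull{A}:=\bigcup_{z\in A}\{x\in X\mid x\succ z\}.
\]
In a preorder both are increasing, by transitivity and \eqref{eq:composition}.

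\begin{definition}[Separating stratification]
A set $A$ \textit{separates} the comparison $x\succ y$ if $x\in\uphull{A}$ and $y\notin\Uphull{A}$. A stratification is \textit{separating} if each strict comparison is separated by one of its strata.
\end{definition}

\subsection{Embeddings and separability}

A map $f:X\to X^*$ \textit{embeds} $\succsim$ in a relation $\succsim^*$ on $X^*$ if $x\succsim y$ is equivalent to $f(x)\succsim^* f(y)$ for all $x,y\in X$. Such a map preserves indifference and strict preference.

\begin{definition}[Separability]
The relation $\succsim$ is \textit{separable} if some map embeds it in a preorder that has a countable separating stratification.
\end{definition}

\section{Main result}
\label{sec:main}

We prove Theorem~1 of \citet{GornoMonteiro2025} in its full generality.

\begin{theorem}[Gorno and Monteiro]
\label{theorem:main}
An arbitrary binary relation $\succsim$ on a nonempty set $X$ has a Richter--Peleg representation if and only if it is strongly acyclic and $\succsim^t$ is separable.
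\end{theorem}

\subsection{The product embedding}
\label{sec:product}

The preorder in which we embed $\succsim^t$ is its product with the real line, defined on $X\times\mathbb{R}$ by
\begin{equation}
\label{eq:product}
(x,s)\succsim^{\times}(y,r)\quad\Longleftrightarrow\quad x\succsim^t y\ \text{ and }\ s\geq r.
\end{equation}
To see why the second coordinate helps, suppose that $u$ represents a preorder and that $x\succ y$. The level set of $u$ at a rational $q$ between $u(y)$ and $u(x)$ contains nothing below $y$. It can fail to separate the pair only by containing nothing below $x$ either. This cannot happen for the level sets of $u(x)+s$ in the product, because each of them meets every line $\{x\}\times\mathbb{R}$, at the point $(x,q-u(x))$. Figure~\ref{fig:product} illustrates the argument.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[->,black!55] (0,0) -- (5.6,0) node[right] {utility $u$};
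\draw[->,black!55] (0,0) -- (0,4.1) node[above] {money};
\draw[thick,dashed] (0.3,3.7) -- (3.8,0.2);
\node[above right] at (0.6,3.35) {$A_q$};
\fill (3,3) circle (2pt) node[right=2pt] {$a=(x,s)$};
\fill (3,1) circle (2pt) node[right=5pt] {$(x,q-u(x))$};
\fill (1.1,1.5) circle (2pt) node[left=2pt] {$b$};
\draw[->,thick] (3,2.85) -- (3,1.15);
\end{tikzpicture}
\caption{The set $A_q$ on which utility plus money equals $q$ separates $a\succ^{\times}b$. It is reached from $a$ by giving up money, and none of its points is ranked below $b$.}
\label{fig:product}
\end{figure}

Since \eqref{eq:product} does not mention $u$, the proof gives slightly more than the theorem.

\begin{corollary}
\label{corollary:product}
A preorder is separable if and only if its product with the real line has a countable separating stratification.
\end{corollary}

\subsection{The role of the real line}
\label{sec:real_line}

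Only rational levels are used, so one might expect rational amounts of money to suffice. They do not, and neither does any factor smaller than the continuum. Products are again ordered componentwise.

\begin{proposition}
\label{proposition:factor}
For every nonempty preordered set $T$ with $|T|<|\mathbb{R}|$, there is a partial order that has a Richter--Peleg representation and whose product with $T$ has no countable separating stratification.
\end{proposition}

When $T$ is a single point, this is Theorem~2 of \citet{GornoMonteiro2025}. We carry out their argument at a suitable cardinal. The underlying device of comparing a well-order with the order of the reals goes back to \citet{Sierpinski1933}. Proposition~\ref{proposition:factor} is not used in proving Theorem~\ref{theorem:main}.

\subsection{Relation to the existing proof}
\label{sec:relation}

The main simplification is the removal of the shadow completion, which \citet{GornoMonteiro2025} construct in their Lemma~7. Its domain consists of the original alternatives together with shadows $(x,q)$, for rational $q<u(x)$. Its order is specified in four clauses, arranged so that distinct shadows at the same level are incomparable. Transitivity is checked for four patterns of originals and shadows, the hull of a stratum is computed for each of the two kinds of points, and strict monotonicity of the extended utility is checked in three cases.

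In the product there is one kind of point and one clause. Transitivity is inherited from the factors, and strict monotonicity follows by adding two inequalities. No hull has to be computed, and the order needs no adjustment to accommodate the strata.

Two ideas in our proof of necessity are already in their paper. One is to pair alternatives with numbers, as the shadows do. The other is to use rational level sets as strata. Their Proposition~3 does this for a continuous representation with connected lower contour sets, in order to show that an embedding is sometimes unnecessary. Our observation is that the level-set argument always works after taking the product with $\mathbb{R}$, where a subtraction replaces the intermediate value theorem.

For sufficiency we keep the approach of their Lemma~5, which sums geometric weights over the weak and strict hulls. Such sums over increasing sets are classical; see \citet{HackBraunGottwald2022} and the references there. Our only change is to replace a distinction between two cases by one line of implications. The passage between a relation and its transitive closure is also standard \citep[cf.][]{Suzumura1976}, and we have merely condensed it.

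\section{Discussion}
\label{sec:discussion}

The embedding clause in Theorem~\ref{theorem:main} has a familiar economic reading. All that may be missing from the original domain is a perfectly divisible, desirable good. No trade-offs between this good and the original alternatives need to be specified, since componentwise dominance is enough. The strata are then indifference curves of a quasi-linear utility.

The product can have larger cardinality than the shadow completion, but nothing is lost on this account. Once $u$ is given, one may discard every point outside $X\times\{0\}$ and the rational level sets of $u(x)+s$. The embedding and all the strata survive, and the strata still separate every remaining strict comparison. What is left has cardinality $\max\{|X|,\aleph_0\}$, as the shadow completion does.

\appendix

\section{Proofs}
\label{appendix:proofs}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
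\emph{Necessity.} Let $u$ represent $\succsim$. Along a chain from $x$ to $y$, the value of $u$ never rises, and it falls at each strict link. Hence $u(x)\geq u(y)$, with equality only if every link is an indifference, in which case the chain can be reversed. This shows that $u$ represents $\succsim^t$ and, taking $x=y$, that $\succsim$ is strongly acyclic.

The map $x\mapsto(x,0)$ embeds $\succsim^t$ in the product preorder \eqref{eq:product}. Put $U(x,s):=u(x)+s$. A strict comparison in the product holds weakly in both coordinates and strictly in at least one, so
\begin{equation}
\label{eq:strict}
a\succ^{\times}b\quad\Longrightarrow\quad U(a)>U(b).
\end{equation}
The level sets
\[
A_q:=U^{-1}(q)=\{(x,q-u(x))\mid x\in X\},\qquad q\in\mathbb{Q},
\]
are nonempty and pairwise disjoint. By \eqref{eq:strict}, a point of $A_q$ can be strictly preferred to a point of $A_{q'}$ only if $q>q'$, so these sets form a countable stratification. Given $a=(x,s)\succ^{\times}b$, choose a rational $q$ with $U(b)<q<U(a)$. Then $a\succsim^{\times}(x,q-u(x))\in A_q$, while by \eqref{eq:strict} $b$ is strictly preferred to no point of $A_q$. Thus the stratification is separating, and $\succsim^t$ is separable.

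\emph{Sufficiency.} Let $\succsim$ be strongly acyclic, and let $f$ embed $\succsim^t$ in a preorder $\succsim^*$ on $X^*$ with a countable separating stratification. List the weak and strict hulls of all the strata as $(B_n)_{n\in I}$, where $I\subseteq\mathbb{N}$, and put
\[
v(a):=\sum_{n\in I\,:\,a\in B_n}2^{-n},\qquad a\in X^*.
\]
Hulls are increasing, so $a\succsim^* b$ gives $v(a)\geq v(b)$, with equality only if $a$ and $b$ lie in the same hulls. If equality held for some $a\succ^* b$, every stratum $A$ would satisfy
\[
a\in\uphull{A}\ \Longrightarrow\ b\in\uphull{A}\ \Longrightarrow\ a\in\Uphull{A}\ \Longrightarrow\ b\in\Uphull{A},
\]
the middle step by \eqref{eq:composition}, and no stratum would separate $a\succ^* b$. Hence $v$ represents $\succsim^*$, and $v\circ f$ represents $\succsim^t$.

Finally, $x\sim y$ implies $x\sim^t y$. Also, $x\succ y$ implies $x\succ^t y$, since a chain from $y$ back to $x$ would close a cycle with a strict link. Therefore $v\circ f$ represents $\succsim$.
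\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:product}]
A preorder is strongly acyclic and equals its transitive closure. If it is separable, it has a representation by Theorem~\ref{theorem:main}, and the proof of necessity gives a countable separating stratification of the product. The converse holds because $x\mapsto(x,0)$ embeds the preorder in the product.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:factor}]
Put $\kappa:=\max\{|T|,\aleph_0\}$, and let $X$ be the set of ordinals below the successor cardinal $\kappa^+$. As $\kappa^+\leq|\mathbb{R}|$, we may fix an injection $\varphi:X\to\mathbb{R}$. Let $x\succsim y$ mean that $x\leq y$ as ordinals and $\varphi(x)\geq\varphi(y)$. This is a partial order, and $\varphi$ represents it.

Any set $C\subseteq X$ without a strictly ranked pair is countable. Indeed, $\varphi$ is strictly increasing on $C$ for the order of the ordinals. Each $x\in C$ other than a largest element has a next element $x'$ in $C$. The intervals $(\varphi(x),\varphi(x'))$ are nonempty and pairwise disjoint, so they contain distinct rationals.

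Suppose that $X\times T$ has a countable separating stratification. For each stratum $A$ and each $s\in T$, the set $\{x\mid(x,s)\in A\}$ has no strictly ranked pair and is therefore countable. Hence at most $\kappa$ ordinals occur as first coordinates of points in the strata. Since $\kappa^+$ is regular, they are all smaller than some $\beta\in X$.

The set $\{x\in X\mid x\geq\beta\}$ is uncountable, so it contains a pair $x\succ y$. Fix $s\in T$. In the product, $(x,s)$ is strictly preferred to $(y,s)$, and a stratum separating this comparison contains a point $(z,r)$ with $x\succsim z$. Then $z\geq x\geq\beta$, contrary to the choice of $\beta$.
\end{proof}

\end{document}
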